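\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Nor}{\mathrm{Nor}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm O}
\newcommand{\new}{\mathrm{new}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title[Compact stationary Lorentz manifolds]{A short proof of the structure theorem for compact stationary Lorentz manifolds with large isometry group}
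\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Piccione and Zeghib describes the compact Lorentz manifolds that have a somewhere timelike Killing field and infinitely many components of isometries. After a finite cover and a change of metric, they are direct or amalgamated products with a flat Lorentz torus. We give a short proof, based on maximal tori and harmonic $1$-forms. It uses neither the classification of connected isometry groups nor approximately stable foliations. An example shows that the amalgamated product must be allowed a flat twist if all the original isometries are to be kept.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Model examples}
Take a torus $\T$ and a Lorentz form $q$ on its Lie algebra $\ft$. The automorphisms of $\T$ that preserve $q$ form a discrete group $\OO(q,\Z)$, which is often infinite. It acts isometrically on the product of $(\T,q)$ with any compact Riemannian manifold.

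There is a second construction when a lightlike vector $Z\in\ft$ generates a circle $\Sone\subset\T$. Let $(L,h)$ be a compact \emph{lightlike} manifold, so that $h$ is positive semi-definite with a $1$-dimensional kernel. Suppose that $\Sone$ acts isometrically on $L$, and that its generator, also written $Z$, spans this kernel. Let $\T\times_{\Sone}L$ be the quotient of $\T\times L$ by $(t,y)\sim(ts^{-1},sy)$. Since $h$ singles out no complement to $Z$, a metric on the quotient requires a connection. We take an $\Sone$-invariant $1$-form $\theta$ on $L$, with values in $Z^\perp\subset\ft$, such that $\theta(Z)=Z$ and $d\theta$ has values in $\R Z$. Writing $q(\varphi)$ for $q(\varphi\,\cdot,\varphi\,\cdot)$, the tensor
\begin{equation}\label{eq:amalgam}
q(dt+\theta)+h
\end{equation}
descends to a Lorentz metric on $\T\times_{\Sone}L$. It induces $q$ on the copies of $\T$ and a lightlike metric on the copies of $L$. We call it an \emph{amalgamated metric product}, and we say that it is \emph{untwisted} if $\theta$ has values in $\R Z$. As $\theta$ is closed modulo $\R Z$, the twist can always be removed locally by a substitution $t\mapsto t+\phi(y)$.

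\subsubsection*{Isometry groups of compact Lorentz manifolds}
Throughout, $(M,g)$ is a compact connected smooth Lorentz manifold, $G=\Iso(M,g)$, $G_0$ is the identity component, and $\Gamma=G/G_0$ is the \emph{discrete part}. Following work of Zimmer \cite{Zi}, the possible Lie algebras of $G_0$ were classified by Adams and Stuck \cite{AS} and by Zeghib \cite{Z1}. Piccione and Zeghib \cite{PZ} turned to the discrete part. Their main theorem says that the models above account for all manifolds with $\Gamma$ infinite and a somewhere timelike Killing field. Frances later treated dimension three \cite{F1} and groups of exponential growth \cite{F2}, with no hypothesis on $G_0$.

The proof in \cite{PZ} is the only one we know of. It first studies $G_0$, using the classification and the structure theory of manifolds acted on by $\mathrm{SL}(2,\R)$ or an oscillator group. It then finds an invariant Lorentz form through recurrence in a space of quadratic forms. Finally it controls the orbits of the torus by means of the approximately stable foliations of \cite{Z2}. The purpose of this note is to show that all three steps can be avoided. (Numbers and comments refer to the arXiv text of \cite{PZ}, which we have not compared with the journal version.)

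\subsubsection*{Results}
An infinite subgroup of $\OO(q,\Z)$ is called \emph{parabolic} if it preserves a lightlike vector up to sign.

\begin{theo}\label{thm:main}
Suppose that $\Gamma$ is infinite and that some Killing field is timelike at some point. Then $G_0$ contains a torus $\T$ acting locally freely with timelike orbits, and there are a Lorentz form $q$ on $\ft$, a finite cover $\widehat M\to M$ and a Lorentz metric $g^\new$ on $\widehat M$ with the following properties.
\begin{itemize}
\item[(a)] Every component of $G$ meets the normalizer of $\T$, and conjugation induces a homomorphism $\rho:\Gamma\to\OO(q,\Z)$ with finite kernel.
\item[(b)] Every isometry of $g$ lifts to $\widehat M$, and all the lifts preserve $g^\new$.
\item[(c)] If $\rho(\Gamma)$ is not parabolic, $(\widehat M,g^\new)$ is the metric product of $(\T,q)$ and a compact Riemannian manifold $N$. If $\rho(\Gamma)$ is parabolic, it is an amalgamated metric product of $(\T,q)$ and a compact lightlike manifold $L$.
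\item[(d)] The discrete part $\Gamma^\new$ of $\Iso(\widehat M,g^\new)$ is $\OO(q,\Z)$ up to finite groups. Precisely, in the first case
\[\Iso(\widehat M,g^\new)=\big(\OO(q,\Z)\ltimes\T\big)\times\Iso(N).\]
In the second case, conjugation maps a finite index subgroup of $\Gamma^\new$, with finite kernel, onto a finite index subgroup of $\OO(q,\Z)$.
\end{itemize}
\end{theo}

\begin{theo}\label{thm:post}
The same conclusions hold if $\Gamma$ is infinite and the adjoint action of $G$ preserves no positive semi-definite form with kernel of dimension at most one.
\end{theo}

These are Theorems 2 and 1 of \cite{PZ}, respectively; the second hypothesis is the one called ``not post-Riemannian'' there. We have made two points of the statement explicit, because in both the strictest reading is false.

First, \cite{PZ} writes $\Gamma\subset\OO(q,\Z)$ and, for the new metric, $\Gamma=\OO(q,\Z)$, while its proof discards compact kernels and passes to subgroups of finite index. A kernel does occur, for instance on $\T\times N$ when $\Iso(N)$ is finite and non trivial.

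Second, the metric of an amalgamated product is defined in \cite[\S9.1]{PZ} only for a Riemannian second factor, and that recipe gives the untwisted case of \eqref{eq:amalgam}. With untwisted products alone, (b) and (c) cannot always hold together: Subsection~\ref{sub:twist} gives a counterexample. The manifold $\widehat M$ does always carry an untwisted metric as well, obtained by projecting $\theta$ to $\R Z$. The stabilizer of $Z$ in $\OO(q,\Z)$, which contains $\rho(\Gamma)$ up to index two, acts isometrically on it through the first factor.

\smallskip
Here is the plan. We replace $G$ by the normalizer of a maximal torus, which meets every component, so the structure of $G_0$ need not be known. The only dynamical input is that \emph{a Killing field with a zero has a bounded adjoint orbit}. Applied to a single integer matrix, this shows that the orbits of the maximal torus are timelike everywhere and that the mean of $g$ over $M$ is already an invariant Lorentz form. Linear algebra then gives $\T$ (Section~\ref{sec:torus}). Harmonic forms give an equivariant fibration of $M$ over a torus (Section~\ref{sec:cover}), and the new metric is given by a formula (Sections~\ref{sec:hyp} and~\ref{sec:par}). This proves (a), (b) and (c). A generic choice of one parameter gives (d) (Section~\ref{sec:discrete}).

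Several ingredients are borrowed. The mean of $g$ is a standard tool of the subject \cite{AS,Z1}. Lemma~\ref{lem:compact} and the deduction of Theorem~\ref{thm:post} follow \cite[\S\S2.3--2.4]{PZ}, and Lemma~\ref{lem:basic} is a variant of the argument on the Levi form in \cite[\S8]{PZ}. Lemma~\ref{lem:zero}(i) is known \cite{BEM}, and the production of isotropic fields from an unbounded adjoint action is in the spirit of Zimmer \cite{Zi} and Kowalsky \cite{Kow}. Section~\ref{sec:cover} is an equivariant form of the fibrations of Calabi, Tischler \cite{Ti} and Conner--Raymond \cite{CR2}. We prove everything we need from these sources.

\section{Preliminaries}

\subsection{Classical facts}
Besides elementary Lie theory, the proof uses the following.
\begin{itemize}
\item[(F1)] The orbit map of any frame embeds $G$ as a closed submanifold of the frame bundle. A Killing field is determined by its $1$-jet at a point \cite{Kob}.
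\item[(F2)] In a connected Lie group, all maximal (compact) tori are conjugate. The radical is closed, and its Lie algebra $\fr$ satisfies $\fg=\fr+[\fg,\fg]$ \cite{Ho}.
\item[(F3)] An infinite subgroup of $\GL(k,\Z)$ contains a matrix with an eigenvalue off the unit circle, or a unipotent matrix other than $1$. Indeed, $\GL(k,\Z)$ has a torsion free subgroup of finite index (Minkowski), and if all eigenvalues of an integer matrix have modulus one, they are roots of unity (Kronecker).
\item[(F4)] On a compact Riemannian manifold, each de Rham class contains a unique harmonic form, which is its unique element of least $L^2$ norm (Hodge).
\end{itemize}
A subspace of the Lie algebra of a torus is \emph{rational} if it is spanned by lattice vectors, or equivalently if it is the Lie algebra of a closed subgroup. A vector in a representation is \emph{bounded} if its orbit is bounded. For a group of automorphisms of a torus, a bounded lattice vector has a finite orbit.

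\subsection{Killing fields}
Let $\fg$ be the Lie algebra of Killing fields, on which $G$ acts by push-forward. For $f\in G$ and $X,Y\in\fg$ we have $g(f_*X,f_*Y)=g(X,Y)\circ f^{-1}$. Hence
\begin{equation}\label{eq:sup}
\sup_M|g(f_*X,f_*Y)|=\sup_M|g(X,Y)|,
\end{equation}
and $G$ preserves the form
\[\kappa(X,Y)=\int_Mg(X,Y)\,d\mu,\]
where $\mu$ is the volume of $g$, normalized to have mass one. A field $X$ is \emph{isotropic} if $g(X,X)$ vanishes identically.

\begin{lem}\label{lem:compact}
If $X\in\fg$ is timelike at a point $x$, its stabilizer in $G$ is compact.
\end{lem}
\begin{proof}
Consider the frames $(X(y),e_2,\dots,e_n)$ such that $g_y(X,X)=g_x(X,X)$ and $(e_i)$ is an orthonormal basis of the Euclidean space $X(y)^\perp$. They form a compact set, invariant under the stabilizer. Apply (F1).
\end{proof}

\begin{lem}\label{lem:zero}
{\rm(i)} A non zero isotropic Killing field has no zero. A vector space of isotropic Killing fields has dimension at most one.

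{\rm(ii)} A Killing field that has a zero is bounded under $G$.
\end{lem}
\begin{proof}
(i) Let $X$ be isotropic with $X(x)=0$. Expanding $g(X,X)$ to second order at $x$ gives $g(\nabla_vX,\nabla_vX)=0$ for all $v\in T_xM$. So the skew operator $(\nabla X)_x$ has totally isotropic image, hence rank at most one. Its rank is even, so it vanishes, and $X=0$. It follows that a space of isotropic Killing fields injects into $T_xM$, with totally isotropic image.

(ii) Suppose that $X(x)=0$ and $|f_{n*}X|\to\infty$ for some norm on $\fg$. Along a subsequence, $f_{n*}X/|f_{n*}X|\to Y\ne0$ and $f_n(x)\to y$. Then $Y(y)=0$, and $Y$ is isotropic by \eqref{eq:sup}. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:post} from Theorem~\ref{thm:main}]
If no Killing field is timelike anywhere, the invariant form $\kappa$ is positive semi-definite and its kernel consists of isotropic fields. By Lemma~\ref{lem:zero}(i) the kernel has dimension at most one, contrary to the hypothesis.
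\end{proof}

\section{Construction of the toral factor}\label{sec:torus}
From now on we assume the hypotheses of Theorem~\ref{thm:main}.

\subsection{Reduction to a maximal torus}
By Lemma~\ref{lem:compact}, the flow of a somewhere timelike Killing field lies in a torus, hence in a maximal torus $H\subset G_0$. The centralizer of $H$ in $G$ is compact by the same lemma, so by maximality its Lie algebra is the Lie algebra $\fh$ of $H$. Since maximal tori are conjugate under $G_0$, the Frattini argument gives
\begin{equation}\label{eq:frattini}
G=G_0\cdot\Nor(H),
\end{equation}
where $\Nor$ denotes the normalizer in $G$. Let $\Delta$ be the image of $\Nor(H)$ in $\GL(\fh)$. It preserves $\kappa$ and the lattice of $H$. It is infinite, for otherwise $\Nor(H)$ would be compact and $\Gamma$ finite.

Let $\ff\subset\fh$ be the subspace of vectors with finite $\Delta$-orbit. Its pointwise stabilizer $\Delta'$ is a normal subgroup of finite index in $\Delta$, and $\ff$ is the fixed space of every finite index subgroup of $\Delta'$. Put
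\[\fv=\sum_{A\in\Delta'}(A-1)\fh.\]
Both $\ff$ and $\fv$ are rational and $\Delta$-invariant.

Suppose that $e^D\in\Delta$ with $D$ nilpotent. By \eqref{eq:sup}, the polynomial $n\mapsto g_x(e^{nD}W,e^{nD}W')$ is bounded on $\Z$, hence constant. Therefore
\begin{equation}\label{eq:skew}
g(DW,W')+g(W,DW')=0\qquad(W,W'\in\fh).
\end{equation}

\subsection{An invariant Lorentz form}
\begin{prop}\label{prop:lorentz}
The form $\kappa$ is Lorentz on $\fh$. There are a non zero isotropic field $Z\in\fv$ and a smooth function $a>0$ on $M$ such that
\begin{equation}\label{eq:a}
g(Z,W)=a\,\kappa(Z,W)\qquad(W\in\fh).
\end{equation}
\end{prop}
\begin{proof}
We first find an isotropic $Z\in\fv$, a hyperplane $E\subset\fh$ containing $Z$ and pointwise orthogonal to it, and $X\in\fh$ such that $g(Z,X)$ has no zero. Choose $A\in\Delta'$ as in (F3).

\emph{Suppose that $A$ has an eigenvalue off the unit circle.} Write $\fh=E^-\oplus E^0\oplus E^+$, according to whether the eigenvalues have modulus $<1$, $=1$ or $>1$. Both $E^\pm$ are non zero, since $\det A=\pm1$. By \eqref{eq:sup}, $|g(W,W')|\le C|A^nW|\,|A^nW'|$ for all $n\in\Z$, so $E^\pm$ is pointwise orthogonal to $E^\pm\oplus E^0$. By Lemma~\ref{lem:zero}(i), $E^+=\R Z$ and $E^-=\R X$ with $Z$ and $X$ isotropic, and clearly $Z\in(A-1)\fh$. Every non zero combination of $Z$ and $X$ is unbounded, so it has no zero. Thus $Z$ and $X$ are independent lightlike vectors at each point, and $g(Z,X)$ has no zero. Take $E=E^+\oplus E^0$.

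\emph{Suppose that $A=e^D$ with $D\ne0$ nilpotent.} Let $k$ be the largest integer with $D^k\neq0$, and put $E=\ker D^k$. The image of $D^k$ lies in $E$, and it is pointwise orthogonal to $E$ by \eqref{eq:skew}. So it is a line spanned by an isotropic field $Z=D^kU$, and $E$ is a hyperplane. Some field of $\fh$ is timelike at some point, and there it is not orthogonal to the lightlike vector $Z$. Hence $g(Z,U)\not\equiv0$. Since $g(DU,U)=0$, we get $k\ge2$. Put $Y=D^{k-1}U\in E$ and $X=D^{k-2}U$. For $c\in\R$,
\[A^n(Y-cZ)=Y+(n-c)Z.\]
Thus $Z\in\fv$, and $Y-cZ$ is unbounded, so it has no zero. At each point, $Y$ is therefore orthogonal to $Z$ and not proportional to it, hence spacelike. By \eqref{eq:skew}, $g(Z,X)=-g(Y,Y)<0$ everywhere.

In both cases \eqref{eq:a} holds with $a=g(Z,X)/\kappa(Z,X)>0$. The plane spanned by $Z$ and $X$ is $\kappa$-Lorentz, and its $\kappa$-orthogonal complement lies in $E$. If $W\in E$, then $g(W,W)\ge0$ everywhere. If moreover $\kappa(W,W)=0$, then $W$ and $Z$ span a space of isotropic fields, so $W\in\R Z$. Hence $\kappa$ is positive definite on that complement.
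\end{proof}

Orthogonal complements in $\fh$ will refer to $\kappa$, and we set $\alpha=\kappa(Z,\cdot)$. Since $\Delta'$ preserves $\kappa$, we have $\fv=\ff^\perp$.

\begin{lem}\label{lem:central}
The subspace $\fv$ is central in $\fg$, and $\kappa$ is positive semi-definite on $\ff$.
\end{lem}
\begin{proof}
The weights of $H$ on $\fg\otimes\mathbb C$ form a finite $\Delta$-invariant set of linear forms on $\fh$. Their $\kappa$-duals thus lie in $\ff$, so all the weights vanish on $\fv$. This proves the first claim. A field with $\kappa(X,X)<0$ is timelike somewhere. By Lemma~\ref{lem:compact} its stabilizer in $\Delta$ is finite, so $X\notin\ff$.
\end{proof}

\subsection{The torus}
We define a rational $\Delta$-invariant subspace $\ft\supset\fv$ of $\fh$ on which $\kappa$ is Lorentz, and we put $\fs=\ft\cap\ff$. There are two cases.

\smallskip\noindent\emph{The hyperbolic case: $\kappa$ is positive definite on $\ff$.} Take $\ft=\fv$. Then $\fs=0$.

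\smallskip\noindent\emph{The parabolic case: $\kappa$ is degenerate on $\ff$.} Now $\ff\cap\fv$ is a lightlike line orthogonal to $Z$, so it equals $\R Z$. Hence $\R Z$ and $Z^\perp=\ff+\fv$ are rational, and $\Delta$ preserves $Z$ up to sign. We shall add one direction to $\fv$, taken from the radical $\fr$ of $\fg$.

As $Z$ is central, the linear form $\alpha$ on $\fg$ is $G_0$-invariant and vanishes on $[\fg,\fg]$. By (F2) it is non zero on $\fr$. Averaging over $H$ shows that it is non zero on $\fh\cap\fr$. This last space is rational, is $\Delta$-invariant, and contains $\fv$. The finite group $\Delta/\Delta'$ acts on $(\fh\cap\fr)/\fv$ and preserves the rational hyperplane $\ker\alpha$. By Maschke's theorem it preserves a complementary rational line. Let $\ft$ be the preimage of that line. Then $\kappa$ is Lorentz on $\ft$, and
\[\ft\subset\fr,\qquad\ft\cap Z^\perp=\fv,\qquad\fs=\R Z.\]

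In both cases, let $S\subset\T\subset H$ be the tori with Lie algebras $\fs\subset\ft$. Let $\rho$ be the representation of $\Nor(\T)$ on $\ft$.

\begin{cor}\label{cor:torus}
The action of $\T$ is locally free, and $\ft$ contains an everywhere timelike field. Statement {\rm(a)} holds with $q=\kappa|_\ft$, and $\rho(\Gamma)$ is parabolic exactly in the parabolic case.
\end{cor}
\begin{proof}
The Lie algebra of the stabilizer in $\T$ of a point is spanned by lattice vectors. They are bounded by Lemma~\ref{lem:zero}(ii), so they lie in $\fs\subset\R Z$. As $Z$ has no zero, the stabilizer is finite. If $X\in\ft$ and $\alpha(X)<0$, then by \eqref{eq:a} the field $X+cZ$ is timelike everywhere for large $c$.

The group $\Nor(\T)$ contains $\Nor(H)$, so it meets every component of $G$. For $f\in\Nor(\T)\cap G_0$, the isometry $\rho(f)$ of $(\ft,\kappa)$ fixes $\fv$ pointwise. Such an isometry is the identity: in the parabolic case it sends $X\notin\fv$ to some $X+cZ$, and comparing norms gives $c=0$. So $\rho$ descends to $\Gamma$, and its kernel there is finite by Lemma~\ref{lem:compact}. Finally, the vectors of $\ft$ with finite $\rho(\Gamma)$-orbit are those of $\fs$.
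\end{proof}

In particular $(M,g)$ is stationary, which is Corollary 3 of \cite{PZ}.

\section{An equivariant covering lemma}\label{sec:cover}
The orbits of $\T$ are timelike, so their orthogonal distribution $\mathcal N$ is spacelike. Let $\omega$ be the $\ft$-valued $1$-form with kernel $\mathcal N$ such that $\omega(X)=X$ for $X\in\ft$. Let $h$ be the positive semi-definite tensor that equals $g$ on $\mathcal N$ and whose kernel is tangent to the orbits. For $f\in\Nor(\T)$,
\[f^*\omega=\rho(f)\,\omega,\qquad f^*h=h.\]
A form with values in $\ft$ or $\ft/\fs$ is \emph{equivariant} if it transforms as $\omega$ does.

\begin{lem}\label{lem:basic}
Let $\varphi$ be an equivariant form with $i_X\varphi=0$ for all $X\in\ft$. Then the values of $\varphi$ are bounded vectors. This applies to $d\omega$.
\end{lem}
\begin{proof}
Since $M$ is compact, $|\varphi(v_1,\dots,v_k)|\le C\prod h(v_i,v_i)^{1/2}$. Replacing each $v_i$ by $df(v_i)$ applies $\rho(f)$ to the value of $\varphi$ and leaves the right side unchanged. For the last claim, $i_Xd\omega=\mathcal L_X\omega-d(\omega(X))=0$.
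\end{proof}

\begin{prop}\label{prop:eta}
There is a closed equivariant $1$-form $\eta$ with values in $\ft/\fs$, with rational periods, such that $\eta(X)=X\bmod\fs$ for $X\in\ft$.
\end{prop}
\begin{proof}
Let $r:H^1(M,\R)\to H^1(\T,\R)=\ft^*$ be induced by an orbit map. It is defined over $\mathbb Q$ and commutes with $\Nor(\T)$. If $\sigma$ is a closed $\T$-invariant $1$-form and $X\in\ft$, then $\sigma(X)$ is constant, equal to $r[\sigma](X)$.

If $\lambda\in\ft^*$ vanishes on the bounded vectors, then $\lambda\circ\omega$ is closed by Lemma~\ref{lem:basic}, so $\lambda\in\operatorname{im}r$. The annihilator of $\operatorname{im}r$ is thus a rational space of bounded vectors, and so it lies in $\fs$. That is, $\operatorname{im}r\supset(\ft/\fs)^*$.

Choose a Euclidean norm on $\ft$, and consider the $\T$-invariant Riemannian metric $|\omega|^2+h$. Its volume $\nu$ is $\Nor(\T)$-invariant, because $\det\rho(f)=\pm1$. Its harmonic $1$-forms are $\T$-invariant, because $\T$ is connected. The squared $L^2$ norm of a closed $\T$-invariant $1$-form $\sigma$ is
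\[\nu(M)\,\big|r[\sigma]\big|^2+\mathcal E(\sigma),\qquad\text{where }\ \mathcal E(\sigma)=\int_M\big|\sigma|_{\mathcal N}\big|_h^2\,d\nu.\]
The first term depends only on the class of $\sigma$. So the harmonic forms are those that minimize $\mathcal E$ among the $\T$-invariant forms in their class. Since $\mathcal E$ is $\Nor(\T)$-invariant, so is the space $\mathcal H\cong H^1(M,\R)$ of harmonic forms.

On $\ker r\subset\mathcal H$ the quadratic form $\mathcal E$ is positive definite, so the $\mathcal E$-orthogonal space of $\ker r$ is an invariant complement. Hence there is a linear map $j:(\ft/\fs)^*\to\mathcal H$ with
\[r\big(j(\lambda)\big)=\lambda,\qquad f^*j(\lambda)=j\big(\lambda\circ\rho(f)\big)\quad(f\in\Nor(\T)).\]
In rational bases of $(\ft/\fs)^*$ and $H^1(M,\R)$, these are linear equations for $j$ with rational coefficients. Having a real solution, they have a rational one. For that solution, define $\eta$ by $\lambda\circ\eta=j(\lambda)$.
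\end{proof}

\begin{cor}\label{cor:cover}
A leaf $L$ of $\ker\eta$ is compact and $S$-invariant. The map
\[p:\widehat M=\T\times_SL\longrightarrow M,\qquad p(t,y)=ty,\]
is a finite covering, and every element of $G$ lifts to $\widehat M$.
\end{cor}
\begin{proof}
An integer multiple of $\eta$ integrates to a submersion $M\to\T/S$, and $L$ is a component of a fibre. It is $S$-invariant because $\eta$ vanishes on $\fs$. The action $(t,y)\mapsto(ts^{-1},sy)$ of $S$ is free, so $\widehat M$ is a compact manifold of the same dimension as $M$. Since $\ker\eta$ and the orbit directions span $TM$, the map $p$ is a local diffeomorphism, hence a finite covering.

In particular $\T$ permutes the leaves transitively. Given $f\in\Nor(\T)$, choose $t_0\in\T$ with $f(L)=t_0L$. Then $(t,y)\mapsto(ftf^{-1}t_0,\,t_0^{-1}f(y))$ defines a lift of $f$. The elements of $G_0$ lift because flows do, and $G=G_0\cdot\Nor(\T)$.
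\end{proof}

\section{On the new metric: the hyperbolic case}\label{sec:hyp}
Here $S$ is trivial and $\T$ is central in $G_0$, so $\Nor(\T)=G$ by \eqref{eq:frattini}. The Lorentz metric
\[g_0=\kappa(\eta)+h\]
is therefore $G$-invariant. The leaf $N=L$ is transverse to the orbits, so $h|_N$ is Riemannian. On $\widehat M=\T\times N$ we have $p^*\eta=dt$, and $p^*g_0=\kappa(dt)+h|_N$ is a product metric. Thus $p^*g_0$ satisfies (b) and (c) with $q=\kappa|_\ft$.

\section{On the new metric: the parabolic case}\label{sec:par}
Recall that the linear isometries of a Lorentz space that fix a lightlike vector $Z$ and act trivially on $Z^\perp/\R Z$ are the \emph{null rotations} $e^{D_Y}$, where
\[D_YW=\alpha(W)\,Y-\kappa(Y,W)\,Z,\qquad Y\in Z^\perp.\]
They are unipotent, and they form a group isomorphic to $Z^\perp/\R Z$. For $Y\notin\R Z$, the fixed space of $e^{D_Y}$ is $\{Y,Z\}^\perp$.

The group $\Delta$ preserves a lattice and a Euclidean structure on $Z^\perp/\R Z$, so its null rotations form a subgroup of finite index. A vector bounded under a unipotent map is fixed by it. Hence the common fixed space of these null rotations is $\ff$, and
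\begin{equation}\label{eq:span}
\ff=\{\text{bounded vectors of }\fh\},\qquad\fv=\operatorname{span}\{Y\in Z^\perp:e^{D_Y}\in\Delta\}.
\end{equation}

\begin{lem}\label{lem:ab}
There is a smooth function $b$ such that $g_x=a(x)\kappa+b(x)\alpha^2$ on $\ft$ for every $x\in M$. Both $a$ and $b$ are $G$-invariant.
\end{lem}
\begin{proof}
If $e^{D_Y}\in\Delta$, then \eqref{eq:skew} and \eqref{eq:a} give, for all $W\in\fh$,
\[0=g(D_YW,W)=\alpha(W)\,\big(g(Y,W)-a\,\kappa(Y,W)\big).\]
As $\alpha\neq0$, the second factor vanishes identically. By \eqref{eq:span}, the kernel of $g_x-a(x)\kappa$ on $\ft$ contains the hyperplane $\fv=\ker\alpha|_\ft$. This gives $b$. The forms $\kappa$ and $\alpha^2$ are linearly independent and $\rho$-invariant, so $a$ and $b$ are $\Nor(\T)$-invariant.

It remains to show that $G_0$ preserves the function $g(X,X)$ for each $X\in\ft$. The functions $g(U,V)$, with $U,V\in\fg$, span a finite dimensional space $\mathcal F$. On it $\fg$ acts by differentiation, skew-symmetrically in $L^2(\mu)$. A solvable ideal of a subalgebra of $\mathfrak{so}(\mathcal F)$ is central in that subalgebra. Since $X\in\fr$, it follows that $[X,\fg]$ annihilates $\mathcal F$. Killing fields that commute with $X$ also annihilate $g(X,X)$. Finally $\fg=\ker(\operatorname{ad}X)\oplus[X,\fg]$, because $X$ is tangent to a torus.
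\end{proof}

By the lemma, $g=a\,\kappa(\omega)+b\,(\alpha\circ\omega)^2+h$. The form $\alpha\circ\omega=a^{-1}g(Z,\cdot)$ is $G$-invariant up to sign, since $Z$ is. Therefore
\[g_0=a^{-1}\big(g-b\,(\alpha\circ\omega)^2\big)=\kappa(\omega)+a^{-1}h\]
is a $G$-invariant Lorentz metric. With $\theta=\omega|_L$, its pull-back to $\widehat M=\T\times_SL$ is
\[p^*g_0=\kappa(dt+\theta)+(a^{-1}h)|_L.\]
We check that this has the form \eqref{eq:amalgam}. The tensor $(a^{-1}h)|_L$ is lightlike with kernel $\R Z$. Both it and $\theta$ are invariant under the circle $S$, and $\theta(Z)=Z$. By Lemma~\ref{lem:basic} and \eqref{eq:span}, $d\omega$ has values in $\fs=\R Z$. The same lemma shows that the values of $(\omega\bmod\fs)-\eta$ are bounded vectors of $\ft/\fs$. Such vectors lie in $\fv/\fs$, because $e^{nD_Y}W\equiv W+n\alpha(W)Y$ modulo $\fs$. Since $\eta|_L=0$, the form $\theta$ has values in $\fv=\ft\cap Z^\perp$. Thus $p^*g_0$ satisfies (b) and (c) with $q=\kappa|_\ft$.

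For later use, note that since $d\omega$ has values in $\R Z$,
\begin{equation}\label{eq:closed}
a^{-1}g(Y,\cdot)=g_0(Y,\cdot)=\kappa(Y,\omega)\quad\text{is closed for every }Y\in\fv.
\end{equation}

\section{The discrete part of the new isometry group}\label{sec:discrete}
We now work on $\widehat M$ and write $g_0$ for $p^*g_0$. This metric may have too many isometries for (d), for instance when $N$ is a circle. We remove them by a generic deformation.

A Killing field whose dual $1$-form is closed is parallel, so in both cases the fields of $\fv$ are $g_0$-parallel. On a compact manifold, an exact parallel $1$-form has a zero and hence vanishes. Consequently, isometries homotopic to the identity fix all parallel $1$-forms and vector fields. By Cartan's formula, $\sigma(W)$ is then constant whenever $\sigma$ is a parallel $1$-form and $W$ is a Killing field.

\subsection{Choice of the metric}
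In the hyperbolic case put $\beta=\kappa(dt)$. In the parabolic case, let $(P_i)$ be an orthonormal basis of the space $\fp$ of parallel fields orthogonal to the $\T$-orbits, and put
\[\beta=g_0(Z,\cdot)^2+\sum_ig_0(P_i,\cdot)^2.\]
The tensor $\beta$ is invariant under the identity component of $\Iso(\widehat M,g_0)$ and under the lifts of $\Nor(\T)$, hence under all lifts of $G$. For $s\ge0$, the metric $g_s=g_0+s\beta$ is a product of the same kind as $g_0$. It satisfies (a), (b) and (c), with the form $q_s=(1+s)\kappa$ or $q_s=\kappa+s\alpha^2$ on $\ft$.

Since $\beta$ is built from parallel $1$-forms, all the $g_s$ have the same connection, the same normalized volume and the same Killing fields. Their discrete parts are infinite, because the lifts of $G$ act on the parallel fields of $\fv$ through an infinite group. So the preceding sections apply to each $g_s$, with one maximal torus $\widehat H\supset\T$ for all $s$. Its Lie algebra $\hat\fh$ contains the parallel fields, as these are central. On $\hat\fh$, the mean of $g_s$ is a Lorentz form $\kappa_s=\kappa_0+s\beta$.

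An automorphism of $\widehat H$ that preserves $\kappa_s$ for two values of $s$ preserves both $\kappa_0$ and $\beta$. A torus has only countably many automorphisms. We can therefore fix $s$ so that \emph{every automorphism of $\widehat H$, or of $\T$, that preserves $\kappa_s$ preserves both $\kappa_0$ and $\beta$}. Set $g^\new=g_s$ and $q=q_s$, and mark with a hat the objects that Section~\ref{sec:torus} attaches to $g^\new$. Then $\widehat\Delta$ commutes with the endomorphism $B$ of $\hat\fh$ defined by $\beta=\kappa_0(B\,\cdot,\cdot)$.

\subsection{End of the proof of Theorem~\ref{thm:main}}
In the hyperbolic case $B$ is the orthogonal projection onto $\ft$. So $\widehat\Delta$ preserves $\ft$, and by \eqref{eq:frattini} $\T$ is normal in $\Iso(\widehat M,g^\new)$. Every isometry then preserves the two factor foliations of $\T\times N$, and so is a product of isometries of the factors. This is (d).

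In the parabolic case $BW=g_0(Z,W)Z+\sum g_0(P_i,W)P_i$. Hence $\widehat\Delta$ preserves $\fp=\operatorname{im}B^2$ and the rational line $\R Z=\operatorname{im}(B-B^2)$. So $Z\in\hat\ff$, and $g^\new$ falls under the parabolic case with the same lightlike line. As $\fp$ is invariant and spacelike, its vectors are bounded, and $\fp\subset\hat\ff$ by \eqref{eq:span}.

We claim that $\hat\fv\subset\fv$. Let $Y\in\hat\fv$. The function $\hat a$ is constant because $Z$ is parallel, so $Y$ is parallel by \eqref{eq:closed} applied to $g^\new$. It is orthogonal to $Z$ and to $\fp$. Its products with the fields of $\ft$ are constant, so its component along the $\T$-orbits is a fixed element $Y'$ of $\ft\cap Z^\perp=\fv$. Then $Y-Y'$ belongs to $\fp$ and is orthogonal to $\fp$. So $Y=Y'$, which proves the claim.

It follows that $\widehat\Delta'$ preserves $\ft$. The components that meet the normalizer of $\T$ thus form a finite index subgroup of $\Gamma^\new$. As in Corollary~\ref{cor:torus}, this subgroup maps to $\OO(q,\Z)$ with finite kernel, and the image contains $\rho(\Gamma)$.

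It remains to see that $\rho(\Gamma)$ has finite index in $\OO(q,\Z)$. By the choice of $s$, the latter group preserves $\kappa$ and $\alpha^2$, hence $\pm Z$. As for $\Delta$, its null rotations form a subgroup of finite index, and this is a discrete subgroup of $\fv/\R Z$. By \eqref{eq:span}, the null rotations in $\rho(\Gamma)$ span $\fv/\R Z$, so they have finite index in it. \qed

\section{Two examples}
This section is not used in the proof. It explains two features of the construction.

\subsection{The orthogonal distribution need not be integrable}
Let $A\in\GL(4,\Z)$ have characteristic polynomial $x^4-x^3-x^2-x+1$. It preserves a Lorentz form $q$, and it rotates a spacelike plane, which we identify with $\mathbb C$, by an angle $\phi$. On $\T^4\times(\R/2\pi\Z)^2$ put
\[\omega=dt+e^{ix_1}dx_2,\qquad g=q(\omega)+dx_1^2+dx_2^2.\]
Then $(t,x_1,x_2)\mapsto(At,x_1+\phi,x_2)$ is an isometry, and $d\omega\ne0$. So $\mathcal N$ need not be integrable in the hyperbolic case (compare \cite[Lemma~8.1]{PZ}). This is why Section~\ref{sec:hyp} uses $\eta$ in place of $\omega$.

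\subsection{The twist cannot be avoided}\label{sub:twist}
The following is a variation on the compact quotients of oscillator groups \cite{MR}. Let $M$ be the quotient of $\R^5$, with coordinates $(x_1,x_2,v,y,u)$, by the unit translations in $x_2,v,y,u$ and by $(x_1,v)\mapsto(x_1+1,v-x_2)$. Fix an irrational number $c$, and put
\[\vartheta=dv+x_1dx_2,\qquad\sigma=dy+c\,dx_2,\qquad g=2\,du\,\vartheta+\sigma^2+\tfrac1{2\pi}(dx_1^2+dx_2^2).\]
The translations in $(v,y,u)$ form a torus $\T^3$ with timelike orbits, which preserves $\vartheta$, $\sigma$ and $g$. The map
\[f(x_1,x_2,v,y,u)=(x_1-2c,\ x_2,\ v-2y-2u,\ y+2u,\ u)\]
satisfies
\begin{equation}\label{eq:iterates}
(f^n)^*\sigma=\sigma+2n\,du,\qquad(f^n)^*\vartheta=\vartheta-2n\,\sigma-2n^2du.
\end{equation}
So $f$ is an isometry acting with infinite order on $H^1(M,\R)$, and $\Gamma$ is infinite. Also,
\[\sin(2\pi u)\,\partial_{x_1}+\cos(2\pi u)\,(\partial_{x_2}-x_1\partial_v-c\,\partial_y)\]
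is a Killing field whose flow is not equicontinuous. Thus $G_0$ can be non compact under the hypotheses of Theorem~\ref{thm:main}, contrary to \cite[Proposition~4.1]{PZ}. The radical was used in Lemma~\ref{lem:ab} to cover this possibility.

Suppose that Theorem~\ref{thm:main} held for $M$ with a direct or an untwisted product. A direct product has a timelike parallel field, so its connected isometry group is compact by Lemma~\ref{lem:compact}. This is excluded by (b). For an amalgamated product, $\OO(q,\Z)$ can be infinite only if $\dim\T\ge3$. On the other hand, the dimension of a torus acting faithfully on a closed aspherical manifold is at most the rank of the centre of the fundamental group \cite{CR1}, which here is $3$. By (F2) we may therefore assume that $\T=\T^3$. The form $dt\bmod\R Z$ is closed on $\widehat M$, and the $v$-circle is trivial in the real homology of every finite cover of $M$. Hence $\R Z=\R\partial_v$.

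In an untwisted product, the copies of $L$ are the leaves of the distribution spanned by $Z$ and the orthogonal spaces of the orbits. A lift of $f$ permutes them. After composition with an element of $\T$, it preserves one copy $L$, together with $\theta$ and $h$, and so it preserves a Riemannian metric on $L$. The forms \eqref{eq:iterates} are then bounded on $L$, which forces $du=\sigma=0$ there. But $L$ is compact of dimension $3$, whereas the foliation $du=\sigma=0$ has no compact leaf, because $c$ is irrational. This is a contradiction.

\end{document}
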